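\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\MR}{MR}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vp}{\bm{p}}

\title{Division with remainder and multilinear commutative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moshkovitz and Zhu that the max-rank, commutative rank, and partition rank of a matrix of multilinear forms are equivalent. The partition rank decomposition comes from a single division with remainder of power series matrices. The argument is the same over all fields, needs no iteration of Schur complements, and improves the dependence on the size of the field.
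\end{abstract}
\maketitle

\section{Introduction}
Let $\F$ be a field and put $q = |\F|$, with the convention that $1/q = 1/(q-1) = 0$ when $\F$ is infinite. For $d \geq 0$, let $\vx = (x_1,\ldots,x_d)$ consist of $d$ blocks of $n$ variables each. For $S \subseteq [d] = \{1,\ldots,d\}$, write $\calm_S$ for the space of forms over $\F$ that are linear in each block $x_i$ with $i \in S$ and involve no other block, and abbreviate $\calm_{[d]}$ to $\calm_d$. A matrix or vector with entries in a set $L$ is called an $L$-matrix or $L$-vector.

An $\calm_d$-matrix $M$ has three natural ranks:
\begin{itemize}
\item its \emph{max-rank} $\MR(M)$ is the largest rank of $M(\vp)$ for $\vp \in (\F^n)^d$;
\item its \emph{commutative rank} $\CR(M)$ is its rank over the field $\F(\vx)$;
\item its \emph{partition rank} $\PR(M)$ is the least number of terms in an expression of $M$ as a sum of outer products $u \otimes v$, where $u$ is an $\calm_S$-vector and $v$ is an $\calm_{[d]\setminus S}$-vector for some $S \subseteq [d]$ depending on the term.
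\end{itemize}
The inequalities $\MR(M) \leq \CR(M) \leq \PR(M)$ are immediate, and Moshkovitz and Zhu \cite[Thm.~1.1]{MZ26} proved that both can be reversed up to constants. We give a simpler proof of their theorem, in the following explicit form.

\begin{thm} \label{thm:main}
Every $\calm_d$-matrix $M$ satisfies
\[\PR(M) \leq 2^d\left(1 + \frac{d}{q-1}\right)\CR(M) \quad\text{and}\quad \CR(M) \leq \left(1 - \frac1q\right)^{-d}\MR(M).\]
\end{thm}

The first constant is $2^d + O_d(1/q)$ and the second is the one in \cite{MZ26}, so this is their theorem at full strength. The only results we quote in the proof are Lagrange interpolation and the Smith normal form.

\subsection{Large and small fields}
Over fields that are large in terms of the rank, the bound $\PR(M) \leq 2^d\CR(M)$ is older. It goes back to Flanders \cite{Fla62} for $d = 1$, and for general $d$ it is a lemma of Efremenko, Garg, Oliveira, and Wigderson \cite[Lem.~3.5]{EGOW18}; see also \cite[Sec.~7]{MZ26}. These arguments need an $\F$-point at which $M$ attains its commutative rank, and over a small field there may be none.

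Moshkovitz and Zhu overcome this by decomposing only part of $M$. They bound the commutative rank of what is left, which they call the differential Schur complement, and then repeat. The ranks decrease once $q$ is large in terms of $d$, and the remaining fields are reached by descent from a finite extension. Chen and Ye \cite[Sec.~3.2]{CY26} recently gave a shorter, relative form of the remainder estimate, in their proof that the analytic and partition ranks of tensors are equivalent. They too iterate and then treat small fields by extension.

Our proof decomposes all of $M$ at once, so the remainder estimate, the iteration, and the descent all disappear. A little extra care also gives a better constant.

\begin{prop} \label{prop:sharp}
If $d \geq 1$, every $\calm_d$-matrix $M$ satisfies
\[\PR(M) \leq \left(2^d + \frac{d(2^d-2)}{q-1}\right)\CR(M).\]
\end{prop}

For comparison, the constant in \cite[Lem.~5.6]{MZ26} is $2^d + d2^d(2^d-2)/q + O_d(q^{-2})$ for large $q$. When $d = 1$ we recover the bound $\PR(M) \leq 2\CR(M)$ of \cite[Cor.~1.3]{MZ26}.

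\subsection{Proof overview}
If $r = \CR(M)$, we can write $M = UA^{-1}V$ with $A$ an $r \times r$ submatrix. When $A(\vp)$ is invertible for some $\F$-point $\vp$, one expands this identity around $\vp$ and keeps the multilinear terms, obtaining $2^d r$ outer products. This is the method of \cite{EGOW18}.

We replace the point by a curve $\gamma(t)$ along which $\det A$ vanishes to finite order $e$ at $t = 0$. Now $A^{-1}$ may have a pole. However, we can divide $V$ by $A$, writing $V = AQ + EZ$, where $Q$ has no pole and $Z$ has $e$ rows and does not depend on $t$. Then
\[M = UQ + (UA^{-1}E)Z,\]
and the coefficient of $t^0$ on the right is a sum of $r + e$ outer products. Thus the pole costs only $e$ additional terms. An interpolation argument finds a curve with $e \leq dr/(q-1)$, and the same argument yields the bound on max-rank.

The division is a matrix form of Weierstrass division. Its use to factor $M$ at a point where the rank drops (Proposition~\ref{prop:factor}) is the step that we believe to be new. The idea of controlling orders of vanishing of a minor is taken from \cite{MZ26}, and our proof of the second inequality follows theirs in fixing one block at a time.

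\subsection{Outline}
Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:div} carries out the division. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:sharp}, which is not needed for the theorem, proves Proposition~\ref{prop:sharp}.

\section{Preliminaries} \label{sec:prelim}
\subsection{Truncated polynomials}
Let $R$ be the quotient of $\F[\vx]$ by the ideal generated by all monomials of degree $d+1$. The variables generate an ideal $\frakm \subseteq R$ with $R/\frakm = \F$ and $\frakm^{d+1} = 0$. For an $R$-matrix $X$ and $S \subseteq [d]$, let $X_S$ be the $\calm_S$-matrix obtained by discarding all monomials not in $\calm_S$.

If $M$ is an $\calm_d$-matrix and $\vp \in (\F^n)^d$, then $M(\vp + \vx)_{[d]} = M$. Hence any factorization $M(\vp + \vx) = XY$ over $R$ gives
\begin{equation} \label{eq:leibniz}
M = \sum_{S \subseteq [d]} X_S\, Y_{[d] \setminus S}.
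\end{equation}
If $X$ has $k$ columns, then each summand is a sum of $k$ multilinear outer products, so $\PR(M) \leq 2^d k$.

\subsection{Power series}
For a commutative ring $L$, we write $L[[t]]$ for the ring of power series and $L((t)) = L[[t]][t^{-1}]$ for the ring of Laurent series. Over a field, $\ord f$ is the least exponent of $t$ occurring in $f$, and $\ord 0 = \infty$.

\begin{fact} \label{fact:smith}
Let $\K$ be a field and let $B$ be an $r \times r$ $\K[[t]]$-matrix with $e = \ord\det B$ finite. Then $\K[[t]]^r/B\K[[t]]^r$ has dimension $e$ over $\K$, and $\rank B(0) \geq r - e$.
\end{fact}

Indeed, by the Smith normal form we may multiply $B$ on both sides by invertible $\K[[t]]$-matrices to make it diagonal with entries $t^{e_1},\ldots,t^{e_r}$. Then $e_1 + \cdots + e_r = e$, and both claims are clear.

\section{Division} \label{sec:div}
Throughout this section, a bar denotes the homomorphism $R((t)) \to \F((t))$ that reduces coefficients modulo $\frakm$, i.e.\ sets $\vx = 0$.

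\subsection{Dividing matrices}
\begin{lem} \label{lem:div}
Let $A$ be an $r \times r$ $R[[t]]$-matrix with $e = \ord\det\bar A$ finite. Let $E$ be an $r \times e$ $\F[[t]]$-matrix whose columns represent an $\F$-basis of $\F[[t]]^r/\bar A\F[[t]]^r$, as provided by Fact~\ref{fact:smith}. Then every $R[[t]]$-matrix $V$ with $r$ rows can be written as
\[V = AQ + EZ,\]
where $Q$ is an $R[[t]]$-matrix and $Z$ is an $R$-matrix.
\end{lem}
\begin{proof}
We prove this for all $V$ with coefficients in $\frakm^k$, by downward induction on $k$. For $k = d+1$ we have $V = 0$. For $k \leq d$, write $V = \sum_\mu \mu V_\mu$, where $\mu$ runs over the monomials in $\vx$ with $k \leq \deg\mu \leq d$ and each $V_\mu$ is an $\F[[t]]$-matrix. By the choice of $E$, we have $V_\mu = \bar A Q_\mu + EZ_\mu$ for an $\F[[t]]$-matrix $Q_\mu$ and an $\F$-matrix $Z_\mu$. Put $Q = \sum_\mu \mu Q_\mu$ and $Z = \sum_\mu \mu Z_\mu$. Then
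\[V - AQ - EZ = (\bar A - A)Q\]
has coefficients in $\frakm^{k+1}$, so the inductive hypothesis applies to it.
\end{proof}

\begin{examp}
Take $r = 1$ and $A = t - \alpha$ with $\alpha \in \frakm$. Then $e = 1$, we may take $E = 1$, and the lemma is the remainder theorem $V(t) = (t-\alpha)Q(t) + V(\alpha)$.
\end{examp}

\subsection{Factoring along a curve}
\begin{prop} \label{prop:factor}
Let $M$ be an $\calm_d$-matrix with $\CR(M) = r \geq 1$, and let $A$ be an $r \times r$ submatrix. Suppose that $\gamma \in (\F[t]^n)^d$ is such that $e = \ord\det A(\gamma)$ is finite. Then $M(\gamma(0) + \vx) = XY$ for some $R$-matrices $X$ and $Y$, where $X$ has $r + e$ columns. In particular,
\[\PR(M) \leq 2^d(r + e).\]
\end{prop}
\begin{proof}
Let $U$ consist of the $r$ columns of $M$ that meet $A$, and let $V$ consist of the $r$ rows that meet $A$. Over $\F(\vx)$, the columns of $U$ span those of $M$, so $M = UA^{-1}V$. This gives the polynomial identity $(\det A)M = U(\adj A)V$.

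Substitute $\gamma + \vx$ for $\vx$, and from now on let $M$, $U$, $A$, $V$ denote the resulting $R[[t]]$-matrices. Now $\det A$ is the sum of $\det\bar A$, which has order $e$ and is thus a unit of $\F((t))$, and a nilpotent element. So $A$ is invertible over $R((t))$, and $M = UA^{-1}V$ holds over this ring. Writing $V = AQ + EZ$ as in Lemma~\ref{lem:div}, we get
\[M = UQ + WZ, \qquad\text{where } W = UA^{-1}E.\]

Let $\pi \colon R((t)) \to R$ extract the coefficient of $t^0$. This map is $R$-linear, and its restriction to $R[[t]]$ is a ring homomorphism. Since $U$ and $Q$ are $R[[t]]$-matrices and $Z$ is an $R$-matrix,
\begin{equation} \label{eq:factor}
\pi(M) = \pi(U)\pi(Q) + \pi(W)Z = \begin{pmatrix} \pi(U) & \pi(W) \end{pmatrix}\begin{pmatrix} \pi(Q) \\ Z \end{pmatrix}.
\end{equation}
The left side is the original matrix evaluated at $\gamma(0) + \vx$, and the first factor on the right has $r + e$ columns. The bound on partition rank follows from \eqref{eq:leibniz}.
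\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}
\subsection{Interpolation}
It remains to find curves along which a given polynomial vanishes to low order. The next lemma is not essentially new: part (a) is a bound on fixed divisors of the kind studied in \cite{Bha98,Evr12}, and part (b) can be deduced from the multiplicity Schwartz--Zippel lemma \cite{DKSS13}. We prove both at once, using interpolation as in the proofs of the Combinatorial Nullstellensatz in \cite{Las10,KP12}.

\begin{lem} \label{lem:curve}
Let $\K \supseteq \F$ be a field and let $f \in \K[z_1,\ldots,z_m]$ be nonzero. Suppose that either
\begin{enumerate}
\item[(a)] $\K = \F$ and $\theta = 1/(q-1)$, or
\item[(b)] $\K$ is infinite and $\theta = 1/q$.
\end{enumerate}
Then there is some $\gamma \in \K[t]^m$ with $\gamma(0) \in \F^m$ and $\ord f(\gamma) \leq \theta\deg f$.
\end{lem}
\begin{proof}
We first choose distinct $a_0, a_1, \ldots \in \K[t]$, with constant terms in $\F$, such that
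\begin{equation} \label{eq:nodes}
\sum_{0 \leq j \leq D,\ j \neq i} \ord(a_i - a_j) \leq \theta D \qquad\text{whenever } 0 \leq i \leq D.
\end{equation}
If $\F$ is infinite, take distinct elements of $\F$. Otherwise, list $\F$ as $c_0 = 0, c_1, \ldots, c_{q-1}$, and let $j_0, j_1, \ldots$ be the base-$q$ digits of $j$, starting with the units digit.
\begin{itemize}
\item In case (a), put $a_j = \sum_k c_{j_k}t^k$. For $i \neq j$, the order of $a_i - a_j$ is the number of $k \geq 1$ with $q^k \mid i - j$.
\item In case (b), put $a_j = c_{j_0} + y_jt$ for distinct $y_0, y_1, \ldots \in \K$. For $i \neq j$, the order of $a_i - a_j$ is $1$ if $q \mid i - j$ and $0$ otherwise.
\end{itemize}
At most $D/q^k$ of the indices $j$ in \eqref{eq:nodes} satisfy $q^k \mid i - j$. So the sum is at most $\sum_{k \geq 1} D/q^k = D/(q-1)$ in case (a) and at most $D/q$ in case (b), as required.

We now induct on $m$, the case $m = 0$ being trivial. Let $D$ be the degree of $f$ in $z_m$, and let $g(z_1,\ldots,z_{m-1}) \neq 0$ be the coefficient of $z_m^D$. By induction, there is some $\gamma' \in \K[t]^{m-1}$ with $\gamma'(0) \in \F^{m-1}$ and $\ord g(\gamma') \leq \theta(\deg f - D)$. Comparing coefficients of $z_m^D$ in the Lagrange interpolation formula for $f(\gamma', z_m)$ gives
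\[g(\gamma') = \sum_{i=0}^D \frac{f(\gamma', a_i)}{\prod_{0 \leq j \leq D,\ j \neq i}(a_i - a_j)}.\]
Some summand has order at most $\ord g(\gamma')$. For that $i$, \eqref{eq:nodes} yields
\[\ord f(\gamma', a_i) \leq \ord g(\gamma') + \theta D \leq \theta\deg f,\]
so we may take $\gamma = (\gamma', a_i)$.
\end{proof}

\subsection{The two inequalities}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r = \CR(M) \geq 1$. Choose an $r \times r$ submatrix $A$ with $\det A \neq 0$, and note that $\det A$ has degree $r$ in each block.

Applying Lemma~\ref{lem:curve}(a) to $\det A$ gives some $\gamma \in (\F[t]^n)^d$ with $\ord\det A(\gamma) \leq dr/(q-1)$. The first inequality now follows from Proposition~\ref{prop:factor}.

For the second, we induct on $d$; when $d = 0$ the two ranks agree. For $d \geq 1$, let $\K$ be any infinite field containing $\F(x_1,\ldots,x_{d-1})$, and regard $\det A$ as a polynomial of degree $r$ in $x_d$ over $\K$. Lemma~\ref{lem:curve}(b) gives some $\gamma \in \K[t]^n$ with $p = \gamma(0) \in \F^n$ and
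\[\ord\det A(x_1,\ldots,x_{d-1},\gamma) \leq r/q.\]
By Fact~\ref{fact:smith}, the matrix $A(x_1,\ldots,x_{d-1},p)$ has rank at least $(1-1/q)r$. It is a submatrix of the $\calm_{d-1}$-matrix $M' = M(x_1,\ldots,x_{d-1},p)$, so
\[\MR(M) \geq \MR(M') \geq \left(1 - \frac1q\right)^{d-1}\CR(M') \geq \left(1 - \frac1q\right)^d r. \qedhere\]
\end{proof}

\section{A Sharper Constant} \label{sec:sharp}
If $A$ is chosen well, the pole does not affect the terms $S = \emptyset$ and $S = [d]$ of \eqref{eq:leibniz}. For $d = 1$ these are the only terms.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Assume that $r = \CR(M) \geq 1$. By Lemma~\ref{lem:curve}(a), there is some $\gamma \in (\F[t]^n)^d$ for which an $r \times r$ minor of $M(\gamma)$ has order at most $dr/(q-1)$. Choose the $r \times r$ submatrix $A$ to minimize $e = \ord\det A(\gamma)$, so that $e \leq dr/(q-1)$. We use the notation of the proof of Proposition~\ref{prop:factor}, with $X$ and $Y$ the two factors in \eqref{eq:factor}.

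By Cramer's rule, each nonzero entry of $\bar U\bar A^{-1}$ or $\bar A^{-1}\bar V$ is, up to sign, an $r \times r$ minor of $\bar M$ divided by $\det\bar A$. By minimality, both are $\F[[t]]$-matrices. We claim that the scalar matrices $X_\emptyset$ and $Y_\emptyset$ therefore have rank at most $r$.

First, $X_\emptyset$ is the coefficient of $t^0$ in
\[\begin{pmatrix} \bar U & \bar W \end{pmatrix} = (\bar U\bar A^{-1})\begin{pmatrix} \bar A & E \end{pmatrix}.\]
Both factors on the right are $\F[[t]]$-matrices and the first has $r$ columns, so $\rank X_\emptyset \leq r$. Second, the columns of $E\bar Z = \bar A(\bar A^{-1}\bar V - \bar Q)$ lie in $\bar A\F[[t]]^r$. The columns of $E$ are $\F$-linearly independent modulo this submodule, so $\bar Z = 0$. Hence $Y_\emptyset$ has at most $r$ nonzero rows, proving the claim.

It follows that the terms $X_\emptyset Y_{[d]}$ and $X_{[d]}Y_\emptyset$ of \eqref{eq:leibniz} each have partition rank at most $r$. The other $2^d - 2$ terms each have partition rank at most $r + e$, so the partition rank of the original matrix is at most
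\[2r + (2^d-2)(r+e) \leq \left(2^d + \frac{d(2^d-2)}{q-1}\right)r. \qedhere\]
\end{proof}

\end{document}
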